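# Liouville-type theorems for steady Navier–Stokes flows in a slab without symmetry or smallness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three-dimensional steady Navier–Stokes flows that are periodic in one direction or confined to a slab. First, a periodic flow is constant if its gradient and its axial velocity tend to zero at infinity. The other two components need not converge, or even be bounded. Second, every flow with finite Dirichlet integral in a slab with Navier boundary conditions is constant, for every friction coefficient and with no condition at infinity. Third, a bounded flow in a slab with full slip is constant as soon as one velocity component has a limit at infinity. Finally, a flow with finite Dirichlet integral per period that is invariant under a single irrational screw motion is constant. The main tool is a Jacobian inequality for the mean vorticity and Amick's function.

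## 1. Introduction and Main Results

We consider the steady incompressible Navier–Stokes system

$$-\Delta u+(u\cdot\nabla)u+\nabla P=0,\qquad \nabla\cdot u=0. \tag{1.1}$$

Two Liouville problems for (1.1) in $\mathbb R^3$ are open. The first goes back to Leray and asks whether solutions with finite Dirichlet integral (D-solutions) are constant [4]. The second asks the same of bounded solutions. In the plane the answers are affirmative, by Gilbarg and Weinberger [6] and by Koch, Nadirashvili, Seregin and Šverák [10]. Both proofs use the maximum principle for the vorticity, which fails in three dimensions.

The natural intermediate domains are $\mathbb R^2\times\mathbb T$ and the slab $\Omega=\mathbb R^2\times(0,1)$. With no-slip conditions, D-solutions in the slab vanish [3], and the Poincaré inequality is essential to the proof. That inequality fails for periodic or full slip conditions, and the results known there need more structure.

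Carrillo, Pan, Zhang and Zhao [3] treated axisymmetric periodic D-solutions, and Pan [12] required only the swirl to be axisymmetric. Bang, Gui, Wang and Xie [2] proved that a bounded periodic solution is constant if $u^r$ or $u^\theta$ is axisymmetric, if $ru^r\to0$, or if $u$ is small everywhere. Han, Wang and Xie [7] extended these results to Navier boundary conditions and proved that bounded helically symmetric solutions are constant.

Write points as $(x,z)\in\mathbb R^2\times\mathbb R$ and put $r=|x|$. Limits at infinity are taken as $r\to\infty$, uniformly in the other variables. Our first result assumes no symmetry, no smallness and no decay of the horizontal velocity.

**Theorem 1.1.** *Let $u$ be a smooth solution of (1.1) in $\mathbb R^3$ that is periodic in $z$, and suppose that $u^3\to0$ at infinity. Then $u=(C_1,C_2,0)$ is constant if one of the following holds:*

*(a) $u$ is bounded;*

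*(b) $\nabla u\in L^q(\mathbb R^2\times\mathbb T)$ for some $2\le q<\infty$;*

*(c) $\nabla u\to0$ at infinity.*

In the slab, the Navier boundary conditions with friction coefficient $\alpha\ge0$ are

$$u^3=0,\qquad \partial_nu^i+2\alpha u^i=0\quad(i=1,2)\qquad\text{at }z=0,1. \tag{1.2}$$

The case $\alpha=0$ is called full slip. Solutions are assumed smooth up to the boundary. The next theorem settles Leray's problem in this domain.

**Theorem 1.2.** *Let $\alpha\ge0$ and let $u$ solve (1.1)–(1.2) in $\Omega$, with $\int_\Omega|\nabla u|^2<\infty$. Then $u=(C_1,C_2,0)$ is constant, and $u\equiv0$ if $\alpha>0$. If $\alpha=0$, it suffices that $\nabla u\to0$ at infinity, or that $\nabla u\in L^q(\Omega)$ for some $2\le q<\infty$.*

For bounded flows with full slip, it follows that Liouville hypotheses are needed only at infinity.

**Theorem 1.3.** *Let $\alpha=0$ and let $u$ solve (1.1)–(1.2) in $\Omega$, with $|u|\le M$. Then $u$ is constant if one of the following holds:*

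*(a) $\limsup_{r\to\infty}|u|<\pi$;*

*(b) one of $u^1,u^2,u^3,u^r,u^\theta$ has a limit at infinity;*

*(c) $\partial_zu\to0$ or $r^{-1}\partial_\theta u\to0$ at infinity;*

*(d) $\limsup_{r\to\infty}|u^3|\le\varepsilon_0$, where $\varepsilon_0>0$ depends only on $M$.*

For comparison, [7, Theorem 1.2] requires $\|u\|_{L^\infty(\Omega)}<\pi$ in place of (a), and $ru^r\to0$ in place of (b).

A helical flow is invariant under a one-parameter group of screw motions. For D-solutions, one irrational element of this group is enough. Let $R_\beta$ be the rotation by the angle $\beta$ about the $z$-axis.

**Theorem 1.4.** *Let $\beta/2\pi$ be irrational and put $S(y)=R_\beta y+e_3$. Let $u$ be a smooth solution of (1.1) in $\mathbb R^3$ with $u\circ S=R_\beta u$ and $\int_\Omega|\nabla u|^2<\infty$. Then $u=(0,0,C)$.*

These results do not classify all bounded solutions in $\mathbb R^2\times\mathbb T$ or in the slab. Theorem 1.1 also does not cover a nonzero limit of $u^3$.

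We now describe the proof of Theorem 1.1. The energy flux through large cylinders need not be small, so we do not try to estimate it. The head pressure of a nonconstant flow is a subsolution, and it can approach its supremum only at infinity. We show that the vertically averaged equations prevent this.

For that purpose we use the function $\gamma$ introduced by Amick [1] for plane exterior flows; see also Korobkov, Pileckas and Russo [11]. In the plane, $\gamma$ is monotone along level curves of the vorticity. Here the three-dimensional part of the flow destroys this monotonicity, and we replace it by an integral inequality for a Jacobian. A comparison argument then shows that the error is small *relative to the head pressure*. The resulting distortion inequality with a defect is in the spirit of Kangasniemi and Onninen [8], although their results are not used.

Section 2 contains preliminary lemmas. Theorem 1.1 is proved in Section 3, Theorems 1.2 and 1.3 in Section 4, and Theorem 1.4 in Section 5.

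## 2. Preliminaries

Set
$$\omega=\operatorname{curl}u,\qquad Q=P+\tfrac12|u|^2,\qquad \mathcal L=\Delta-u\cdot\nabla.$$
Every smooth solution satisfies

$$\nabla Q=u\times\omega-\operatorname{curl}\omega,\qquad \mathcal LQ=|\omega|^2,\qquad \mathcal L\omega=-\omega\cdot\nabla u. \tag{2.1}$$

A function is *rapidly decreasing* if it is $O((1+r)^{-N})$ for every $N$. The letter $\eta$ denotes nonnegative rapidly decreasing functions of $x$, which may change from line to line.

We use the maximum principle, the Harnack inequality and interior elliptic estimates as in [5]. By interior regularity, a bounded solution in $\mathbb R^3$ has bounded derivatives of all orders. Its translates are therefore precompact in $C^\infty_{\rm loc}$.

**Lemma 2.1.** *Let $f$ be locally Lipschitz on $\mathbb R^2$, and suppose that*
$$\int_{\{f>k\}}(1+r)^{-4}|\nabla f|^2\le\int_{\{f>k\}}\eta\qquad\text{for all }k\in\mathbb R.$$
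*Then $f$ is bounded above.*

*Proof.* Let $k\ge\max_{r\le1}f$ and $g=(f-k)_+$. Since $g=0$ on the unit disc, $\|g\|_{L^4(B_R)}\le CR^2\|\nabla g\|_{L^2(B_R)}$ for $R\ge1$. Put $d\mu=(1+r)^{-17}dx$. Summing over dyadic $R$ gives
$$\int g^4\,d\mu\le C\Big(\int(1+r)^{-4}|\nabla g|^2\Big)^2\le C\mu(f>k)^2 .$$
Thus $\mu(f>l)\le C(l-k)^{-4}\mu(f>k)^2$ for $l>k$. By Stampacchia's iteration [14, Lemme 4.1], $\mu(f>l)=0$ for some finite $l$. ∎

The next lemma uses the translation argument of [10].

**Lemma 2.2.** *Let $u$ be a bounded smooth solution in $\mathbb R^3$ and $e$ a unit vector. If $u\cdot e$ is constant, or if $\partial_eu=0$, then $u$ is constant.*

*Proof.* Let $f$ be a linear combination of first derivatives of $u$, with constant coefficients, such that $\mathcal Lf=0$. We claim that $f=0$. Suppose $m=\sup f>0$. By the strong maximum principle, some limit of translates of $u$ has $f\equiv m$. This is impossible, because the averages of $f$ over large balls tend to zero. The same argument applies to $-f$.

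Under either hypothesis, $\omega\cdot\nabla(u\cdot e)=0$ and $\partial_e(u\cdot e)=0$. By (2.1) and the claim, $\omega\cdot e=0$. The components of $u$ orthogonal to $e$ are then bounded and harmonic on each plane orthogonal to $e$, hence constant on each such plane.

In the first case, $u$ therefore depends only on the coordinate along $e$. In the second, its components orthogonal to $e$ are constant. In both cases (1.1) shows that $\nabla P$ is constant, and $\partial_iu\cdot\nabla u=0$. Hence $\mathcal L\partial_iu=0$, and the claim gives $\nabla u=0$. ∎

**Lemma 2.3.** *Let $u$ be a smooth $z$-periodic solution with $\nabla u\in L^q(\mathbb R^2\times\mathbb T)$, where $2\le q<\infty$. Then $\nabla u\to0$ at infinity.*

*Proof.* We pass to a frame moving with the local mean flow, as in [15]. Let $m(y)$ be the mean of $u$ over the unit ball centered at $y$. This field is globally Lipschitz. Given $y_0$, solve $\dot Y=m(Y)$ with $Y(0)=y_0$. Then
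$$U(y,t)=u(y+Y(t))-m(Y(t))$$
solves the time-dependent Navier–Stokes system with pressure $P(y+Y)+\ddot Y\cdot y$. On the unit ball, $U(\cdot,t)$ has mean zero, so its $H^1$ and $L^6$ norms are bounded uniformly in $t$ and $y_0$.

Serrin's interior estimates [13] bound the spatial derivatives of a solution in a smaller cylinder in terms of its $L^\infty_tL^6_x$ and $L^2_tH^1_x$ norms. Hence $|\nabla^2u(y_0)|\le C$. Thus $\nabla u$ is uniformly continuous and belongs to $L^q$, and the lemma follows. ∎

## 3. Flows Periodic in One Direction

By scaling we take the period to be $1$. Until the last paragraph of this section, we assume that
$$\nabla u\to0\quad\text{and}\quad u^3\to0\qquad\text{at infinity}.$$
In particular, $\nabla u$ is bounded and $|u|=o(r)$.

Let $\rho=\rho(x)=(4+|x|)^{-1}$. On a ball of radius comparable to $\rho$ centered at $(x,z)$, the rescaled coefficients of $\mathcal L$ are uniformly bounded. Local elliptic estimates therefore hold there with uniform constants. In particular, (2.1) gives

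$$Y(x):=\max_z\big(|\omega|+|\nabla\omega|\big)(x,z)\le C\rho^{-5/2}\|\omega\|_{L^2(B_{\rho/2}(x)\times\mathbb T)}. \tag{3.1}$$

Bootstrapping with $\Delta u=-\operatorname{curl}\omega$ shows that every derivative of $u$ grows at most polynomially.

Let $\bar f$ be the mean of $f$ in $z$, and put $\tilde f=f-\bar f$. Write $\bar u=(v,w)$. Since $\operatorname{div}v=0$, there is a function $\psi=O((1+r)^2)$ with
$$v=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi).$$
The mean vertical vorticity is $\zeta=\bar\omega^3=\Delta\psi$. Both $\zeta$ and $w$ tend to zero at infinity.

### 3.1. The averaged equations

**Lemma 3.1.** *The pressure is periodic in $z$. The function $\tilde Q$, and $\tilde u$ with all its derivatives, are rapidly decreasing.*

*Proof.* Since $\nabla P$ is periodic, $P(x,z+1)-P(x,z)$ is a constant $c$. The mean of the third equation is
$$c=\Delta w-\sum_{i=1}^2\partial_i\overline{u^iu^3}.$$
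Integrating over $B_R$ gives $cR^2=o(R^2)$, so $c=0$.

The oscillating part of the velocity satisfies
$$-\Delta\tilde u+u\cdot\nabla\tilde u+\tilde u\cdot\nabla\bar u+\nabla\tilde P=\overline{\tilde u\cdot\nabla\tilde u}.$$
Let $k(x)>0$ be a weight that decays like a sufficiently high power of $r$. Testing with $k\tilde u$ gives
$$\int k|\nabla\tilde u|^2=\frac12\int|\tilde u|^2(\Delta k+u\cdot\nabla k)-\int k(\tilde u\cdot\nabla\bar u)\cdot\tilde u+\int\tilde P\,\tilde u\cdot\nabla k.$$
Define $a$ by $\partial_za=\tilde u$ and $\bar a=0$. By the third equation, the last integral equals
$$-\int\partial_zP\,(a\cdot\nabla k)=-\int\big(\Delta\tilde u^3-u\cdot\nabla\tilde u^3-\tilde u\cdot\nabla w\big)(a\cdot\nabla k).$$
Integrate the Laplacian by parts once. For each $x$, the $L^2(\mathbb T)$ norms of $\tilde u$, $a$ and $\nabla a$ are bounded by a multiple of that of $\nabla\tilde u$. Hence

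$$\int k|\nabla\tilde u|^2\le C\int\Big(k\max_z|\nabla u|+\big(1+\max_z|u|\big)|\nabla k|+|\nabla^2k|\Big)|\nabla\tilde u|^2 . \tag{3.2}$$

Take $k=(1+r^2)^N(1+\varepsilon r^2)^{-N-N_0}$, with $N_0$ large and $0<\varepsilon\le1$. Then $|\nabla^jk|\le C_Nk(1+r)^{-j}$ for $j=1,2$. So the bracket in (3.2) is $o(k)$ at infinity, uniformly in $\varepsilon$. Absorbing this part and letting $\varepsilon\to0$, we obtain
$$\int(1+r^2)^N|\nabla\tilde u|^2<\infty\qquad\text{for every }N.$$
Interpolation with the polynomial bounds on higher derivatives proves the assertion for $\tilde u$.

Finally, $\partial_zQ$ is the oscillating part of $(u\times\omega-\operatorname{curl}\omega)^3$. Each of its terms contains $\tilde u$ or a derivative of $\tilde u$. ∎

Write $\overline{\tilde u\times\tilde\omega}=(E,F)$, with $E\in\mathbb R^2$. These functions are rapidly decreasing. Put
$$H=\bar Q-\tfrac12w^2,\qquad L=\Delta_x-v\cdot\nabla_x .$$
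Since $\bar\omega=(\partial_2w,-\partial_1w,\zeta)$, the mean of the first identity in (2.1) gives

$$\nabla H=\zeta\nabla\psi+\nabla^\perp\zeta+E,\qquad Lw=-F,\qquad L\zeta=-\operatorname{curl}E. \tag{3.3}$$

The third equation is the curl of the first. Amick's function $\gamma=H-\psi\zeta$ satisfies

$$\nabla\gamma=\nabla^\perp\zeta-\psi\nabla\zeta+E. \tag{3.4}$$

**Lemma 3.2.** *For every Borel function $g\ge0$ on $\mathbb R^2$,*
$$\int_{\mathbb R^2}g(\zeta,\gamma)|\nabla\zeta|^2\le\int_{\mathbb R^2}g(\zeta,\gamma)|E|^2. \tag{3.5}$$
*Moreover, $\gamma$ is bounded above.*

*Proof.* First let $g(s,t)$ be smooth, with compact support in $\{s\ne0\}$. Put $G(s,t)=\int_{-\infty}^tg(s,t')\,dt'$. Since $\zeta\to0$ at infinity, the field $G(\zeta,\gamma)\nabla^\perp\zeta$ has compact support. By (3.4), its divergence is
$$g(\zeta,\gamma)\,\nabla\gamma\cdot\nabla^\perp\zeta=g(\zeta,\gamma)\big(|\nabla\zeta|^2+E\cdot\nabla^\perp\zeta\big).$$
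Integration and Young's inequality give (3.5).

The two sides of (3.5) define Radon measures on $\{s\neq0\}$, so the inequality extends to Borel functions on that set. Since $\nabla\zeta=0$ almost everywhere on $\{\zeta=0\}$, it holds for every Borel $g\ge0$.

By (3.4), $(1+r)^{-4}|\nabla\gamma|^2\le C(|\nabla\zeta|^2+|E|^2)$. Taking $g=\mathbf 1_{\{t>k\}}$ and applying Lemma 2.1 shows that $\gamma$ is bounded above. ∎

### 3.2. The head pressure

**Lemma 3.3.** *If $\limsup_{r\to\infty}\gamma<\ell$, then there is $R$ such that*
$$\sup Q\le\max\Big\{\ell,\ \max_{r\le R}Q\Big\}.$$

*Proof.* The continuous function $\sigma(x)=\max_z(2|\tilde\omega|+|\tilde u||v|)$ is rapidly decreasing. Choose $R$ such that
$$\gamma+\sigma|\psi|+|\tilde Q|+\tfrac12w^2\le\ell\qquad\text{for }r\ge R.$$
For every real $s$ we have $Q-s\psi=\gamma+(\zeta-s)\psi+\tilde Q+\frac12w^2$. Hence

$$Q-s\psi\le\ell\qquad\text{wherever }r\ge R\text{ and }|\zeta-s|\le\sigma. \tag{3.6}$$

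With $s=0$, this proves the bound at points where $|\zeta|\le\sigma$.

For $s>0$, the open set $A_s=\{r>R,\ \zeta>s+\sigma\}$ is bounded. In $A_s\times\mathbb T$,
$$\mathcal L(Q-s\psi)=|\omega|^2-s\zeta+s\,\tilde u\cdot\nabla\psi\ge\zeta\big(\zeta-s-2|\tilde\omega|-|\tilde u||v|\big)>0 .$$
By the maximum principle and (3.6),
$$Q-s\psi\le\max\Big\{\ell,\ \max_{r=R}(Q-s\psi)\Big\}\qquad\text{in }A_s\times\mathbb T.$$
Letting $s\to0$ proves the bound at points where $\zeta>\sigma$. Points where $\zeta<-\sigma$ are treated in the same way, using $Q+s\psi$. ∎

By Lemmas 3.2 and 3.3, $Q$ is bounded above. Suppose from now on that $u$ is not constant.

If $Q$ attained its supremum, it would be constant by (2.1) and the strong maximum principle. Then $\omega=0$, and $u$ would be harmonic with sublinear growth, hence constant. So we may normalize the pressure so that $Q<0=\sup Q$. Lemma 3.3 then gives

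$$\limsup_{r\to\infty}\gamma\ge0. \tag{3.7}$$

### 3.3. Comparison of the vorticity with the head pressure

The function $-Q$ may decay much faster than the available bound for $E$. We therefore need a relative estimate, which rests on the following barrier.

**Lemma 3.4.** *Given $\eta$, every sufficiently large $R$ has the following property. Let $h>0$ solve $\mathcal Lh=0$ in $\{r>1\}\times\mathbb T$, and let $D=\{R<r<R'\}\times\mathbb T$. Then there is $b\in H^1_0(D)\cap C(\overline D)$ with*
$$-\mathcal Lb\ge\eta h,\qquad 0\le b\le h/2\qquad\text{in }D.$$

*Proof.* Cover $\{r\ge3\}\times\mathbb T$ by balls $\mathcal B_j$ with centers $(x_j,z_j)$, $|x_j|\ge3$, and radii $\rho(x_j)/4$. Choose them so that the number of centers with $|x_j|\le t$ grows polynomially in $t$. Put $h_j=h(x_j,z_j)$ and $\eta_j=\sup_{\mathcal B_j}\eta$. By the Harnack inequality, $h$ is comparable to $h_j$ on $\mathcal B_j$.

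For each ball that meets $D$, solve
$$-\mathcal Lb_j=\mathbf 1_{\mathcal B_j}\ \text{ in }D,\qquad b_j=0\ \text{ on }\partial D.$$
Then $b_j\ge0$, and its extension by zero satisfies $-\mathcal Lb_j\le\mathbf 1_{\mathcal B_j}$. Since $\nabla\cdot u=0$,
$$\|\nabla b_j\|_{L^2}^2=\int_{\mathcal B_j}b_j .$$
Since $b_j$ vanishes for $r<1$, the Poincaré inequality gives
$$\|b_j\|_{L^2(2\mathcal B_j)}\le C|x_j|^2\|\nabla b_j\|_{L^2}.$$
These two relations and the local boundedness estimate for subsolutions give $b_j\le C|x_j|^n$ on $\mathcal B_j$. Here $n$ is an absolute constant, and $C$ is independent of $j$, $R$ and $R'$. The maximum principle in $D\setminus\overline{\mathcal B_j}$ now yields
$$b_j\le C|x_j|^n\,h/h_j\qquad\text{in }D.$$

Set $b=C_0\sum_j\eta_jh_jb_j$, where $C_0$ is the Harnack constant. Then $-\mathcal Lb\ge\eta h$, and
$$b\le Ch\sum_{|x_j|\ge R-1}\eta_j|x_j|^n .$$
The series converges, so the right side is at most $h/2$ for large $R$. ∎

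**Lemma 3.5.** *We have $-H>0$ and $|E|\le\eta\cdot(-H)$ on $\mathbb R^2$.*

*Proof.* The proof has two steps.

*Step 1. A differential inequality.* Consider
$$V(x)=\big(\zeta(x),w(x),\tilde\omega(x,\cdot)\big)\in\mathbb R^2\times L^2(\mathbb T;\mathbb R^3),\qquad X=|V|.$$
Then $X\to0$ at infinity. Put $f=\tilde u\cdot\nabla\omega-\omega\cdot\nabla\tilde u$, so that $|f|\le\eta Y$. The oscillating part of the vorticity equation is
$$L\tilde\omega=-\partial_z^2\tilde\omega+w\,\partial_z\tilde\omega-\tilde\omega\cdot\nabla\bar u+\tilde f .$$
We have $\|\partial_z\tilde\omega\|\ge2\pi\|\tilde\omega\|$ in $L^2(\mathbb T)$, and $\nabla\bar u\to0$. Hence $\langle\tilde\omega,L\tilde\omega\rangle\ge-\eta Y\|\tilde\omega\|$ for large $r$. By (3.3), also $|L\zeta|+|Lw|\le\eta Y$. Thus $\langle V,LV\rangle\ge-\eta YX$ for large $r$.

The smooth function $X_\delta=(X^2+\delta^2)^{1/2}$ satisfies
$$X_\delta LX_\delta\ge\langle V,LV\rangle,\qquad |\nabla X_\delta|\le|\nabla V|\le CY.$$
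Consequently $\mathcal LX_\delta=LX_\delta-\tilde u\cdot\nabla X_\delta\ge-\eta Y$ for large $r$.

Next, $\|\omega\|_{L^2(\mathbb T)}^2=\zeta^2+|\nabla w|^2+\|\tilde\omega\|^2$. Since $Lw=-F$ and $|F|\le CX$, the Caccioppoli inequality gives
$$\|\nabla w\|_{L^2(B_{\rho/2}(x))}\le C\sup_{B_\rho(x)}X.$$
By (3.1), $Y(x)\le C\rho^{-5/2}\sup_{B_\rho(x)}X$. Therefore, for some $R_1\ge3$ and with $\eta$ independent of $\delta$,

$$\mathcal LX_\delta(x,z)\ge-\eta(x)\sup_{B_\rho(x)}X\qquad\text{for }r\ge R_1. \tag{3.8}$$

*Step 2. Comparison.* Solve $\mathcal Lh=0$ in $\{1<r<R'\}\times\mathbb T$, with boundary values $1$ at $r=1$ and $0$ at $r=R'$. Let $R'\to\infty$. Since $-Q$ is a positive supersolution, the increasing limit satisfies
$$\mathcal Lh=0,\qquad 0<h\le C(-Q)\qquad\text{in }\{r>1\}\times\mathbb T.$$

For $\varepsilon>0$, put $h_\varepsilon=h+\varepsilon$ and $N=\sup_{r\ge2}X/h_\varepsilon$, which is finite. By (3.8) and the Harnack inequality,
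$$\mathcal LX_\delta\ge-N\eta h_\varepsilon\qquad\text{for }r\ge R_1,$$
with $\eta$ independent of $\varepsilon$ and $\delta$. Fix $R\ge R_1$ as in Lemma 3.4 for this $\eta$, and put $N_0=\max_{2\le r\le R}X/h$.

Let $b$ be the barrier of Lemma 3.4 for $h_\varepsilon$. Then $X_\delta-Nb-N_0h_\varepsilon$ is a subsolution in $D$. On $\partial D$ it is at most $\delta+\max_{r=R'}X$. Hence
$$X\le\Big(N_0+\frac N2\Big)h_\varepsilon+\delta+\max_{r=R'}X\qquad\text{in }D.$$
Let $R'\to\infty$ and $\delta\to0$. This gives $N\le N_0+N/2$, that is, $N\le2N_0$.

Letting $\varepsilon\to0$, we obtain $X\le C(-Q)$ for $r\ge2$. The same bound holds for $r\le2$, because $Q<0$. Averaging in $z$ gives $X\le C(-\bar Q)\le C(-H)$. Since $|E|\le\|\tilde u\|_{L^2(\mathbb T)}X$, the lemma follows. ∎

### 3.4. Proof of Theorem 1.1

Assume (c), and suppose that $u$ is not constant. Put
$$d=|\zeta|+(-\gamma)_+ .$$
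This is comparable to the distance from $(\zeta,\gamma)$ to the half-line $\{0\}\times[0,\infty)$. We have
$$0<-H=-\gamma-\psi\zeta\le(1+|\psi|)\,d .$$
Thus $d>0$ everywhere, and Lemma 3.5 gives $|E|\le\eta d$.

The function $f=-\log d$ is locally Lipschitz. By (3.4),
$$(1+r)^{-4}|\nabla f|^2\le Cd^{-2}\big(|\nabla\zeta|^2+|E|^2\big).$$
Since $d$ is a function of $(\zeta,\gamma)$, we may take $g=d^{-2}\mathbf 1_{\{f>k\}}$ in (3.5). This yields
$$\int_{\{f>k\}}(1+r)^{-4}|\nabla f|^2\le C\int_{\{f>k\}}\frac{|E|^2}{d^2}\le\int_{\{f>k\}}\eta .$$
By Lemma 2.1, $d\ge c$ for some $c>0$. Since $\zeta\to0$, it follows that $\gamma\le-c/2$ for large $r$. This contradicts (3.7), and case (c) is proved.

Case (b) reduces to (c) by Lemma 2.3. In case (a), every limit of translates of $u$ to infinity has zero third component, so it is constant by Lemma 2.2. By compactness $\nabla u\to0$, and (c) applies. ∎

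## 4. Flows in a Slab with Navier Boundary Conditions

### 4.1. Full slip

Let $\alpha=0$. As in [7], extend $u^1,u^2,P$ evenly and $u^3$ oddly across the walls. The result is a locally Lipschitz weak solution with period $2$ in $z$, and it is therefore smooth.

*Proof of Theorem 1.2 for $\alpha=0$.* By Lemma 2.3, each hypothesis implies $\nabla u\to0$. Since $u^3=0$ on the walls, also $u^3\to0$. Theorem 1.1(c) applies. ∎

*Proof of Theorem 1.3.* It suffices to show that every limit $U$ of horizontal translates of $u$ to infinity is constant. Indeed, this implies $\nabla u\to0$, and Theorem 1.2 applies. We may assume that the directions of the translations converge.

In case (a), $\|U\|_{L^\infty}<\pi$. By [7, Theorem 1.2(ii)], a full slip solution in $\Omega$ with this bound is constant.

In case (b), $U\cdot e$ is constant for some unit vector $e$. In case (c), $\partial_eU=0$ for some unit vector $e$. In both cases Lemma 2.2 applies.

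For (d), suppose that no $\varepsilon_0$ works. Then there are nonconstant solutions $U_n$ with $|U_n|\le M$ and $\|U_n^3\|_{L^\infty}\to0$. Compactness and Lemma 2.2 give $\|\nabla U_n\|_{L^\infty}\to0$.

The derivation of (3.2) is valid for these bounded solutions with periodic pressure. Use it with $k=(1+\varepsilon r^2)^{-N_0}$, where $\varepsilon$ is small in terms of $M$. For large $n$ the right side is absorbed, so $\partial_zU_n=0$. By Lemma 2.2, $U_n$ is constant, which is a contradiction. ∎

### 4.2. Positive friction

*Proof of Theorem 1.2 for $\alpha>0$.* We show that $u\in H^1(\Omega)$, and then use a Saint-Venant type estimate as in [2, 7].

*Step 1. The velocity is square integrable.* Let $K=B_1(x_0)\times(0,1)$. Let $m$ be the mean of $u$ over $K$, and put $\varepsilon=\|\nabla u\|_{L^2(K)}$. Let $\xi\in C_c^\infty(B_1(x_0))$ be a translate of a fixed function with integral $1$. For a horizontal unit vector $e$, set
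$$\phi=B'(z)\,\xi\,e-B(z)\,\partial_e\xi\,e_3,\qquad B(z)=2z^3-3z^2+z .$$
Then $\nabla\cdot\phi=0$, and $\phi=\xi e$ on both walls. Testing (1.1) with $\phi$ gives
$$\int_K\nabla u:\nabla\phi+2\alpha\int_{\partial\Omega}u\cdot\phi+\int_K(u\cdot\nabla u)\cdot\phi=0 .$$
The Poincaré and trace inequalities yield $\alpha|m\cdot e|\le C\varepsilon(1+|m|+\varepsilon)$. Also $|m^3|\le C\varepsilon$, because $u^3=0$ on the walls.

For distant $x_0$, the number $\varepsilon$ is small, and so $|m|\le C\varepsilon$. Summing over a covering of $\Omega$ by such cylinders shows that $u\in H^1(\Omega)$.

*Step 2. Saint-Venant type estimate.* Put
$$\mathcal O_R=\{R-1<r<R\}\times(0,1),\qquad\varepsilon_R=\|u\|_{H^1(\mathcal O_R)},\qquad\varphi_R=\min\{1,(R-r)_+\}.$$
Testing (1.1) with $\varphi_Ru$ gives
$$\int_\Omega\varphi_R|\nabla u|^2+2\alpha\int_{\partial\Omega}\varphi_R|u|^2\le C(\varepsilon_R^2+\varepsilon_R^3)+\Big|\int_{\mathcal O_R}P\,u\cdot\nabla\varphi_R\Big| .$$
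The function $u\cdot\nabla\varphi_R$ has mean zero on $\mathcal O_R$. By the Bogovskii estimate in [2, Section 2], there is $\Psi\in H^1_0(\mathcal O_R)$ with
$$\nabla\cdot\Psi=u\cdot\nabla\varphi_R,\qquad\|\nabla\Psi\|_{L^2}\le CR\,\varepsilon_R.$$
Testing (1.1) with $\Psi$ bounds the pressure term by $CR\,\varepsilon_R^2(1+\varepsilon_R)$. Since $\sum_{R\in\mathbb N}\varepsilon_R^2<\infty$, we have $\liminf R\,\varepsilon_R^2=0$. Hence $u\equiv0$. ∎

## 5. Flows Invariant under an Irrational Screw Motion

*Proof of Theorem 1.4.* We work on the flat manifold $\mathbb R^3/\langle S\rangle$. The level sets $\Sigma_r$ of $r$ are flat tori of area $2\pi r$, and $u^r,u^\theta,u^z$ are well-defined functions. Let $\langle f\rangle$ denote the mean of $f$ over $\Sigma_r$.

*Step 1. Choice of scales.* Let $q$ be a large denominator of a continued fraction convergent of $\beta/2\pi$. By the best approximation property [9],
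$$\operatorname{dist}(m\beta,2\pi\mathbb Z)\ge\pi/q\qquad\text{for }0<|m|<q.$$
Put $R=q^2$, $A=\{R/2<r<4R\}$ and $\varepsilon=\|\nabla u\|_{L^2(A)}$. Then $\varepsilon\to0$ as $q\to\infty$. All norms below are taken on $A$.

The eigenvalues of $-\Delta_{\Sigma_r}$ are $m^2/r^2+(2\pi n-m\beta)^2$, with $m,n\in\mathbb Z$. For $R/2<r<4R$, the nonzero ones are at least $c/q^2$. Likewise, every nontrivial power of $S$ moves the points of $A$ by at least $cq$. Hence

$$\|f-\langle f\rangle\|_2\le Cq\|\nabla f\|_2,\qquad \|f\|_6\le C\big(\|\nabla f\|_2+q^{-1}\|f\|_2\big). \tag{5.1}$$

Let $W$ be the mean of $u^z$ over $A$. Since $\int|\partial_r\langle u^z\rangle|^2\,r\,dr<\infty$, we have $W=O(\sqrt{\log R})$. Incompressibility gives $\langle u^r\rangle=0$. Write
$$u-We_3=a+b,\qquad a=\langle u^\theta\rangle e_\theta+(\langle u^z\rangle-W)e_3 .$$
The functions $\partial_r\langle u^\theta\rangle$, $\partial_r\langle u^z\rangle$ and
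$$\langle u^\theta\rangle/r=\big\langle(u^\theta-\partial_\theta u^r)/r\big\rangle$$
have $L^2$ norms at most $\varepsilon$. Therefore $\|a\|_\infty+\|\nabla a\|_2\le C\varepsilon$.

The cylindrical components of $b$ have mean zero on each torus. Their gradients are bounded by $C(|\nabla b|+|b|/r)$. So (5.1) gives, for large $q$,

$$\|b\|_2\le Cq\varepsilon,\qquad\|b\|_3\le Cq^{1/2}\varepsilon,\qquad\|b\|_6\le C\varepsilon. \tag{5.2}$$

*Step 2. The energy identity.* Let $\chi(r)$ be a standard cut-off function, equal to $1$ for $r\le R$ and to $0$ for $r\ge2R$.

The difference $P\circ S-P$ is a constant $c_0$. Testing the third equation with $\chi$ gives $|c_0|R^2\le C(\varepsilon+q\varepsilon^2)$. Thus $c_0=0$, and $P$ is defined on the quotient.

Testing (1.1) with $\chi(u-We_3)$ gives
$$\int\chi|\nabla u|^2=-\int\chi'\,\partial_ru\cdot(a+b)+\frac12\int\chi'u^r|a+b|^2+\int Pg,\qquad g=\chi'u^r .$$
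The term containing $|a|^2$ vanishes, because $\langle u^r\rangle=0$. Since $u^r=b^r$, (5.2) shows that the first two integrals on the right are $O(\varepsilon^2+\varepsilon^3)$.

*Step 3. The pressure term.* We have $\langle g\rangle=0$ and $\|g\|_2\le C\varepsilon/q$. Solve $\Delta f=g$ in $A$, with $f=0$ on $\partial A$. Then $\langle f\rangle=0$, and (5.1) gives
$$\|\nabla f\|_2\le C\varepsilon,\qquad\|f\|_2\le Cq\varepsilon.$$
Let $\xi(r)$ be a standard cut-off function, equal to $1$ on $[R,2R]$ and supported in $(3R/5,3R)$. By the interior estimate, $\nabla^2f$ has $L^2$ norm at most $C\varepsilon/q$ on the support of $\xi$.

Write $\Delta(\xi f)=g+g_1$, where $g_1=2\xi'\partial_rf+f\Delta\xi$. Then
$$\langle g_1\rangle=0,\qquad\|g_1\|_2\le C\varepsilon/q^2,\qquad\|\nabla g_1\|_2\le C\varepsilon/q^3 .$$
Both $\Delta u$ and $W\partial_zu$ are divergence free, so they are orthogonal to $\nabla(\xi f)$. By (5.1) and (5.2),
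$$\Big|\int P\,\Delta(\xi f)\Big|=\Big|\int\big((a+b)\cdot\nabla u\big)\cdot\nabla(\xi f)\Big|\le C\varepsilon^3 .$$

For the remainder, put $\Psi=\nabla_{\Sigma_r}\Delta_{\Sigma_r}^{-1}g_1$. This field is compactly supported in $A$, and $\nabla\cdot\Psi=g_1$. The Fourier multiplier defining it is $O(q)$, and its $r$-derivative is $O(q/R)$. Hence
$$\|\Psi\|_2\le C\varepsilon/q,\qquad\|\nabla\Psi\|_2\le C\varepsilon/q^2.$$
Testing (1.1) with $\Psi$ gives
$$\Big|\int Pg_1\Big|=\Big|\int\nabla u:\nabla\Psi+(u\cdot\nabla u)\cdot\Psi\Big|\le C\varepsilon^2\big(1+|W|/q+\varepsilon\big).$$

Since $|W|/q\to0$, all these terms tend to zero as $q\to\infty$. Thus $\nabla u=0$. A constant vector fixed by $R_\beta$ is vertical, which completes the proof. ∎
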